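\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dt}{\partial_t}
\newcommand{\Dt}{\frac{d}{dt}}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{remark}[lem]{Remark}

\begin{document}
\title{Green's Function and Optimal Pointwise Behaviors of the
Vlasov--Poisson--Fokker--Planck System with Large Initial Data}
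\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study the Vlasov--Poisson--Fokker--Planck system in $\R^3$ with a uniform
neutralizing background. We prove that every nonnegative initial datum in a
weighted $L^\infty$ class, however far from the Maxwellian, generates a unique
global solution which relaxes to equilibrium pointwise in space and time. The
charge density decays like $t^{-3/2}e^{-t/2}$ in time and, for sufficiently
localized data, like $|x|^{-6}$ in space. The electric field is bounded by
$Ce^{-t/2}(1+t+|x|^2)^{-1}$. All these rates are optimal whenever the total
charge is not zero. Earlier pointwise estimates required small data and gave an
exponential rate below $1/4$. Smallness is removed by combining compensated
integrability with a De Giorgi iteration over long times.
\end{abstract}

\tableofcontents

\section{Introduction}

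Charged particles that interact through the Coulomb force, in a heat bath and a
neutralizing background of unit density, are described by the
Vlasov--Poisson--Fokker--Planck (VPFP) system
\begin{gather}
\cL_EF:=\dt F+v\cdot\nabla_xF+E\cdot\nabla_vF-\nabla_v\cdot(\nabla_vF+vF)=0,\label{vpfp}\\
E=\nabla_x\Phi,\qquad \Delta_x\Phi=\rho-1,\qquad \rho=\int_{\R^3}F\,dv,\qquad
F|_{t=0}=F_0.\label{poisson}
\end{gather}
Here $F(t,x,v)$ is the particle distribution, $(t,x,v)\in\R_+\times\R^3\times\R^3$,
and $E$ is the electric field.

For large data of finite mass, Bouchut \cite{Bo} proved global regularity, and
Bouchut and Dolbeault \cite{BD} proved convergence to equilibrium in a confining
potential, without a rate. Exponential convergence is known near equilibrium
\cite{HJ,LYSZ,To,GH}, for weak coupling \cite{HT,HR}, and in one dimension
\cite{ADLT}. To our knowledge, no rate was known in three dimensions without a
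smallness condition on the data or on the coupling; see the discussion in
\cite{To}.

The study of kinetic equations through pointwise bounds on their Green's function
goes back to Liu and Yu \cite{LY}, and was extended to the
Vlasov--Poisson--Boltzmann system in \cite{LYZ}. The closest work to ours is that
of Zhong \cite{Z}, who treated small solutions of \eqref{vpfp}--\eqref{poisson}.
The recent papers \cite{LQZ,CLZ} develop this perturbative approach for related
models. For the collisionless system with a background, Pankavich \cite{P}
showed that the charge density decays like $|x|^{-6}$.

In this paper we remove the smallness assumption of \cite{Z} and determine the
optimal rates. Let $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$, and write
\[
F=M+g,\qquad g=\sqrt Mf,\qquad n=\rho-1=\int g\,dv,\qquad \cN(x)=\frac{x}{4\pi|x|^3}.
\]
With $L=\Delta_v-\frac{|v|^2}4+\frac32$, the system becomes
\begin{equation}\label{feq}
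\dt f+v\cdot\nabla_xf-Lf=-\Big(\nabla_v-\frac v2\Big)\cdot\big[E(\sqrt M+f)\big],
\qquad E=\cN*n .
\end{equation}
Let $P_0$ and $P_m$ be the orthogonal projections of $L^2_v$ onto the spans of
$\sqrt M$ and of $\{v_i\sqrt M\}$, and let $P_3=I-P_0-P_m$. Thus $P_0f=n\sqrt M$.
The Green's function $G(t,x)$ is the operator on $L^2_v$ such that $G(t)*f_0$
solves \eqref{feq} with the quadratic term deleted.

\medskip\noindent\textbf{Notations.}
We write $\la x\ra=(1+|x|^2)^{1/2}$ and
\[
\Theta_\ell(t,x)=\Big(1+\frac{|x|^2}{1+t}\Big)^{-\ell/2},\qquad
|\phi|_\gamma=\sup_v\,\la v\ra^\gamma|\phi(v)| .
\]
The norm of $L^2_v$, and the operator norm on it, is $\|\cdot\|$. Unless otherwise
stated, $\|\cdot\|_p$ is the Lebesgue norm in all variables except $t$. The
centered Gaussian density on $\R^3$ with covariance $\sigma I$ is $\Gamma_\sigma$.
A \emph{solution} is a distributional solution of \eqref{vpfp}--\eqref{poisson}
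for which
\[
X(t)=\sup_x\,\la x\ra^2\big(|E(t,x)|+|f(t,x)|_3\big)
\]
is bounded on compact time intervals.

\medskip
Our first result shows that the density part of the Green's function has no
algebraic tail.

\begin{thm}\label{thmG}
There is $c>0$ such that, for all $\alpha\in\mathbb N^3$ and $t\ge1$,
\[
\|\partial_x^\alpha P_0G(t,x)\|\le C_\alpha\,e^{-t/2}\,t^{-\frac{3+|\alpha|}2}\,
e^{-c\min\{|x|^2/t,\,|x|\}}.
\]
\end{thm}

The main result concerns the nonlinear system.

\begin{thm}\label{main}
Let $N>3$ and $A>0$ be arbitrary. Assume that $F_0=M+\sqrt Mf_0\ge0$ and
\begin{equation}\label{data}
|f_0(x)|_3\le A\la x\ra^{-N}.
\end{equation}
Let $q_0=\iint(F_0-M)\,dxdv$. Put $\nu=1$ if $q_0=0$ and $N>4$, and $\nu=0$
otherwise. Then \eqref{vpfp}--\eqref{poisson} has a unique global solution, and
\begin{align}
|n(t,x)|&\le Ce^{-t/2}(1+t)^{-3/2}\,\Theta_{\min\{N,\,6+2\nu\}}(t,x),\label{m1}\\
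|E(t,x)|+|f(t,x)|_3+\min\{\sqrt t,1\}|\nabla_vf(t,x)|_2
&\le Ce^{-t/2}(1+t)^{-1}\,\Theta_{2+\nu}(t,x),\label{m2}\\
|P_3f(t,x)|_3&\le Ce^{-t/2}(1+t)^{-1}\,\Theta_{3+\nu}(t,x),\label{m3}
\end{align}
where $C$ depends only on $A$ and $N$. If $A\le A_0(N)$ is small, the condition
$F_0\ge0$ can be dropped and $C=C_NA$.
\end{thm}

The bounds for the density and the field are optimal for every solution with
nonzero total charge.

\begin{thm}\label{sharp}
In the setting of Theorem \ref{main}, let $q_0\ne0$ and $t_k=2\pi k/\sqrt3$.

(1) There are $c,R>0$ such that, for all $k\in\mathbb N$ and $r\ge R\sqrt{1+t_k}$,
\[
\|n(t_k)\|_\infty\ge c\,e^{-t_k/2}(1+t_k)^{-3/2},\qquad
\sup_{|x|=r}|E(t_k,x)|\ge c\,e^{-t_k/2}r^{-2}.
\]

(2) If $N\ge4$, there is no open time interval on which $|x|^6n(t,x)\to0$
uniformly as $|x|\to\infty$.
\end{thm}

\begin{remark}
Theorem 1.2 of \cite{Z} assumes \eqref{data} with $N\ge4$ and $A$ small. It gives
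the time factor $e^{-\eta_0t}$ for some $\eta_0<1/4$, and the spatial exponents
$4,2,3$ in \eqref{m1}, \eqref{m2}, \eqref{m3}. These become $5,3,4$ if $N\ge5$ and
$n(0,\cdot)\equiv0$. Since $\Theta_\ell\le(1+t)^{\ell/2}\la x\ra^{-\ell}$, Theorem
\ref{main} contains all these estimates. Theorem \ref{thmG} should be compared
with the bound $e^{-t/4}\la x\ra^{-4-|\alpha|}$ for the low frequency part of
$\partial_x^\alpha P_0G$ in \cite[Theorem 1.1]{Z}.
\end{remark}

\begin{remark}
We do not claim that \eqref{m3} is optimal, nor that the estimates are optimal when
$q_0=0$. External potentials are not treated here.
\end{remark}

We now describe the proof. As in \cite{LB,Tr}, the linearized density solves a
scalar Volterra equation. A parity identity shows that its dispersion function has
no zero in $\re\lambda\ge-1/2$ at nonzero frequency. This gives Theorem
\ref{thmG}, and it reduces Theorem \ref{main} essentially to the assertion that
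$E(t)\to0$ in $L^2\cap L^\infty$.

For large data this assertion is the main difficulty. The free energy is too weak
to exclude concentration, and the maximum principle only gives
$\|F(t)\|_\infty\le Ce^{3t}$. The perturbation itself decays too slowly to offset
this growth. We therefore isolate the excess $(F-KW)_+$ over a fixed profile
$W(v)$, and show that it decays much faster. Its self-interaction is repulsive, so
it is the divergence of a positive stress tensor, and Serre's compensated
integrability \cite{S1,S2} applies. Together with the velocity diffusion, this
gives a superlinear $L^{4/3}$ estimate for the excess. We then run a De Giorgi
iteration (see \cite{GIMV} for the kinetic setting) on consecutive long time
intervals. It shows that the energy of the excess is $O(e^{-9t/5})$, which is
enough to bound $E$ in $L^{24/7}+L^\infty$ uniformly in time. Since $24/7>3$, a
multiplier estimate in the spirit of \cite{PS,JLT} bounds the excess in every
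$L^p$, $p<\infty$. The moment method of Lions and Perthame \cite{LP} and Bouchut
\cite{Bo} then controls $E$ in $L^\infty$.

Section 2 studies the dispersion function, Section 3 the Green's function, and
Section 4 the nonlinear system.

\section{Spectral analysis}

Put $\theta(t)=1-e^{-t}$ and $\sigma(t)=2\int_0^t\theta^2ds=2t-2\theta-\theta^2$.
Note that $\sigma\simeq\min\{t,t^3\}$ and $t-\theta\simeq\min\{t,t^2\}$. The
solution of $\cL_0g=0$ with datum $h$ has density
\[
\cR(t)h(x)=\iint\Gamma_{\sigma(t)}(x-y-\theta(t)u)\,h(y,u)\,dydu,
\]
and $\cR(t)\nabla_v\cdot h=\theta\,\nabla_x\cdot\cR(t)h$. Since
$\cL_0g=-\nabla_v\cdot(EM+Eg)$ and $\nabla\cdot E=n$, Duhamel's formula gives
\begin{equation}\label{volt}
n+\cK\star n=\cR(t)g_0-\int_0^t\cR(t-s)\nabla_v\cdot(Eg)(s)\,ds,\qquad
\cK=\theta\,\Gamma_{2(t-\theta)} .
\end{equation}
Here $\star$ is convolution in $x$ and in time over $[0,t]$.

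At frequency $k\in\mathbb C^3$ we have $\hat\cK=\theta e^{-\kappa(t-\theta)}$, where
$\kappa=k\cdot k$. Let $\lambda$ be the Laplace variable and $\mu=\lambda+\kappa$.
For $l\ge0$ define
\begin{equation}\label{jl}
j_l=\mu\int_0^1s^{\mu-1}(1-s)^le^{\kappa(1-s)}ds
=\delta_{l0}+\int_0^1s^\mu\big[l(1-s)^{l-1}+\kappa(1-s)^l\big]e^{\kappa(1-s)}ds.
\end{equation}
The second formula continues $j_l$ analytically to $\re\mu>-1$. The substitution
$s=e^{-t}$ shows that the Laplace transform $\tilde\cK$ of $\hat\cK$ satisfies
\[
\mu(1+\tilde\cK)=\cD(\lambda,\kappa):=\mu+j_1 .
\]

\begin{lem}\label{gap}
(1) If $\kappa>0$, then $\cD(\lambda,\kappa)\ne0$ for $\re\lambda\ge-1/2$.

(2) For small $\kappa\in\mathbb C$, the function $\cD(\cdot,\kappa)$ has exactly two
zeros in $\re\lambda\ge-3/4$. They are simple, and
\[
\lambda_\pm(\kappa)=-\frac12\pm\frac{\sqrt3}2i-\Big(\frac23\mp\frac i{\sqrt3}\Big)\kappa+O(|\kappa|^2).
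\]
\end{lem}

\begin{proof}
(1) If $\lambda\ge-1/2$ is real, then $\cD\ge\mu+(\mu+1)^{-1}\ge1$. Suppose that
$\cD=0$ with $\re\lambda\ge-1/2$ and $\im\lambda\ne0$. Multiplying \eqref{jl} by
$\mu$, we get
\begin{equation}\label{rec}
(\lambda+l)j_l+\kappa j_{l+1}=l\,j_{l-1}+\mu\delta_{l0}.
\end{equation}
As $\mu=-j_1$, the case $l=0$ reads $\lambda j_0+(1+\kappa)j_1=0$. Set
$w_0=(1+\kappa)^{-1}$ and $w_l=\kappa^{l-1}/l!$ for $l\ge1$. Set also $p_{-1}=0$ and
$p_l=\kappa^lj_{l+1}\bar j_l/l!$ for $l\ge0$. Then
\[
(\lambda+l)w_l|j_l|^2+p_l-\bar p_{l-1}=0,\qquad l\ge0 .
\]
Since $j_l=O(l+1)$, we may sum the real parts, and sum the imaginary parts with
alternating signs. Both sums telescope, and give
\[
\sum_l(\re\lambda+l)w_l|j_l|^2=0,\qquad \sum_l(-1)^lw_l|j_l|^2=0 .
\]
Hence $\sum_l(\re\lambda+l+\frac12(-1)^l)w_l|j_l|^2=0$. The coefficients are
nonnegative, and positive for $l\ge2$. So $j_l=0$ for $l\ge2$. Then \eqref{rec}
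gives $j_1=0$, so $\mu=0$. This contradicts $\im\lambda\ne0$.

(2) One more integration by parts gives $j_1=O(|\mu+1|^{-1})$, uniformly for
$\re\mu\ge-7/8$ and bounded $\kappa$. So the zeros stay in a bounded set. Moreover
\[
\cD=\mu+\frac1{\mu+1}+\frac{2\kappa}{(\mu+1)(\mu+2)}+O(|\kappa|^2).
\]
At $\kappa=0$ the zeros are $\mu=e^{\pm2\pi i/3}$. Rouch\'e's theorem and implicit
differentiation, which gives $d\mu/d\kappa=\frac13\pm\frac i{\sqrt3}$, complete the
proof.
\end{proof}

\section{Green's function}

For $j=0,1,2$ and $u\in\R^3$, let $\cG_j(t,x,u)$ solve
\begin{equation}\label{Gj}
\cG_j+\cK\star\cG_j=\theta^j\,\Gamma_\sigma(x-\theta u),
\end{equation}
and put $\cG_j(t)h=\iint\cG_j(t,x-y,u)h(y,u)\,dydu$. Since
$\nabla_u\cG_j=-\nabla_x\cG_{j+1}$, we have
\begin{equation}\label{swap}
\cG_j(t)\partial_{v_i}h=\partial_{x_i}\cG_{j+1}(t)h=\cG_{j+1}(t)\partial_{x_i}h,
\qquad j=0,1 .
\end{equation}
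Thus \eqref{volt} is equivalent to
\begin{equation}\label{nrep}
n(t)=\cG_0(t)g_0-\int_0^t\nabla_x\cdot\cG_1(t-s)(Eg)(s)\,ds .
\end{equation}
The transform $y(t)=\int e^{-ik\cdot x}\cG_j\,dx$ is entire in $k=\xi+i\zeta$. It
solves
\[
y+\hat\cK*_ty=a,\qquad a=\theta^je^{-i\theta k\cdot u-\sigma\kappa/2}.
\]

\subsection{Low frequency part}

\begin{lem}\label{low}
For every $R>0$ there are $\zeta_0,c,C>0$ such that
\[
|y(t)|\le Ce^{|u|}\exp\big(-\tfrac t2-c|\xi|^2t+C|\zeta|^2t\big),\qquad
|\xi|\le R,\quad|\zeta|\le\zeta_0 .
\]
\end{lem}

\begin{proof}
Take $\zeta_0\le1/4$, so that $\re\mu\ge-7/8$ when $\re\lambda\ge-3/4$. We can write
$a=e^{-\kappa t}\alpha(e^{-t})$, where $\alpha$ and its first two derivatives are
bounded on $[0,1]$ by $Ce^{|u|}$. The Laplace transform of $y$ is therefore
\[
\tilde y=\frac1{\cD(\lambda,\kappa)}\Big(\alpha(1)-\int_0^1s^\mu\alpha'(s)\,ds\Big).
\]
It is meromorphic in $\re\lambda\ge-3/4$. For large $|\lambda|$ it equals
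$\alpha(1)(\lambda+1)^{-1}+O(e^{|u|}|\lambda|^{-2})$, so we may shift the inversion
contour.

If $r_0,\zeta_0$ are small and $|\xi|\le r_0$, we move it to $\re\lambda=-3/4$. By
Lemma \ref{gap}(2) we cross two simple poles, with residues $O(e^{|u|})$ and
$\re\lambda_\pm\le-\frac12-c|\xi|^2+C|\zeta|^2$. If $r_0\le|\xi|\le R$, Lemma
\ref{gap}(1) and compactness give $c_0>0$ such that, after decreasing $\zeta_0$,
$|\cD|\ge c\la\lambda\ra$ for $\re\lambda\ge-\frac12-c_0$. We then move the contour
to $\re\lambda=-\frac12-c_0$.
\end{proof}

\subsection{High frequency part}

\begin{lem}\label{high}
If $R$ is large, then $|y(t)|\le Ce^{|u|}e^{-|\xi|^{2/3}t}$ for $|\xi|\ge R$ and
$|\zeta|\le1$.
\end{lem}

\begin{proof}
We have $\re\kappa\ge|\xi|^2/2$. The lower bounds for $\sigma$ and $t-\theta$ give
\[
e^{|\xi|^{2/3}t}|a(t)|\le Ce^{|u|},\qquad
\int_0^\infty e^{|\xi|^{2/3}t}|\hat\cK|\,dt\le C|\xi|^{-2}\le\tfrac12 .
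\]
So the Neumann series for $y$ converges in the norm
$\sup_te^{|\xi|^{2/3}t}|y(t)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmG}]
We invert the Fourier transform along $\R^3+i\zeta$. For $t\ge1$, Lemmas \ref{low}
and \ref{high} give
\[
|\partial_x^\alpha\cG_j|\le C_\alpha e^{|u|}e^{-t/2}t^{-3/2}(t^{-1/2}+|\zeta|)^{|\alpha|}
e^{-\zeta\cdot x+C|\zeta|^2t}.
\]
Choosing $\zeta=\frac x{|x|}\min\{\zeta_0,\frac{|x|}{2Ct}\}$, we obtain
\begin{equation}\label{Gpt}
|\partial_x^\alpha\cG_j(t,x,u)|\le C_\alpha e^{|u|}e^{-t/2}t^{-\frac{3+|\alpha|}2}
e^{-c\min\{|x|^2/t,\,|x|\}}.
\end{equation}
The theorem follows, since
$P_0G(t,x)\phi=\sqrt M\int\cG_0(t,x,u)\sqrt{M(u)}\phi(u)\,du$.
\end{proof}

\subsection{Convolution estimates}

\begin{lem}\label{conv}
Let $\mathcal J$ be one of $\cG_0,\cG_1,\cG_2,\nabla_x\cG_1$, and let $\ell>3$. Then
\begin{equation}\label{L1}
\int\la x\ra^4|\mathcal J(t,x,u)|\,dx\le Ce^{|u|}\varpi(t),\qquad
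\varpi(t)=t^{-1/2}e^{-0.49t}.
\end{equation}
If $|h_0|\le\la x\ra^{-\ell}\sqrt M$ and $|h(s)|\le e^{-3s/4}\la x\ra^{-\ell}\sqrt M$,
then
\begin{equation}\label{Gconv}
|\cG_0(t)h_0|+\Big|\int_0^t\mathcal J(t-s)h(s)\,ds\Big|\le Ce^{-t/2}(1+t)^{-3/2}\Theta_\ell .
\end{equation}
\end{lem}

\begin{proof}
For $t\le1$, Gronwall's inequality applied to \eqref{Gj} gives
\[
\int e^{|x|}\big(|\cG_j|+\sqrt t\,|\nabla_x\cG_1|\big)dx\le Ce^{|u|}.
\]
With \eqref{Gpt}, this proves \eqref{L1}.

For $t\ge1$ the kernel in \eqref{Gpt} is at most $Ce^{|u|}e^{-t/2}t^{-3/2}\Theta_\ell$.
We claim that $(t^{-3/2}\Theta_\ell)*\la\cdot\ra^{-\ell}\le Ct^{-3/2}\Theta_\ell$. For
$|x|\le\sqrt t$, and for the part $|y|\le|x|/2$ of the integral, this follows from
$\la y\ra^{-\ell}\in L^1$. In the remaining part,
$\la y\ra^{-\ell}\le Ct^{-3/2}\Theta_\ell(t,x)$. Hence
\[
|\mathcal J(t)h_0|\le Ce^{-t/2}(1+t)^{-3/2}\Theta_\ell\qquad(t>0),
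\]
with an extra factor $1+t^{-1/2}$ if $\mathcal J=\nabla_x\cG_1$. As $\Theta_\ell$
increases with $t$, integration in time gives \eqref{Gconv}.
\end{proof}

Using a smooth cutoff, write $\cN=\cN_0+\cN_1$. Here $\cN_0$ is integrable with
compact support, $|\nabla^i\cN_1|\le C_i\la x\ra^{-2-i}$, and
$\nabla\cdot\cN_1\in C_c^\infty$.

\begin{lem}\label{field}
Let $\ell>3$ and $|n|\le(1+t)^{-3/2}\Theta_\ell$. Let $\nu=0$, or let $\nu=1$ in case
$\ell>4$ and $\int n\,dx=0$. Then
\[
|\cN_0*n|+|(\nabla\cdot\cN_1)*n|\le C(1+t)^{-3/2}\Theta_\ell,\qquad
|\nabla^i\cN_1*n|\le C_i(1+t)^{-1}\Theta_{\min\{2+\nu+i,\,\ell\}}.
\]
\end{lem}

\begin{proof}
The first bound is clear. Put $\tau=\sqrt{1+t}$ and $r=|x|/\tau$. By scaling,
$|\cdot|^{-2}*|n|\le C\tau^{-2}$, which settles the case $r\le2$.

Let $r>2$. The region $|y|<|x|/2$ contributes at most $C|x|^{-2-i}$. If $\nu=1$, we
subtract $\nabla^i\cN_1(x)\int n=0$, and this improves to
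$C|x|^{-2-i}(r^{-1}+r^{3-\ell})$. The region $|y|\ge|x|/2$ contributes at most
\[
C\tau^{-3}r^{-\ell}\int_{|z|<3|x|}\la z\ra^{-2-i}dz .
\]
The integral is $O(\tau r)$ for $i=0$, $O(\log(\tau r))$ for $i=1$, and $O(1)$ for
$i\ge2$. Since $\ell>3+\nu$, each contribution is admissible.
\end{proof}

\section{The nonlinear system}

\subsection{Local solutions and a conditional decay estimate}

The semigroup $\cS(t)$ generated by $L-v\cdot\nabla_x$ has the classical kernel
\[
\frac{\Gamma_{2t-4\tau}(x-y-\tau(v+u))}{(2\pi(1-e^{-2t}))^{3/2}}
\exp\Big(-\frac{|v-u|^2}{8\tau}-\frac{\tau|v+u|^2}8\Big),\qquad\tau=\tanh\frac t2 .
\]
For $t\le1$ we have $\tau\simeq t$ and $2t-4\tau\simeq t^3$. The three Gaussian factors
absorb the weight $e^{|x-y|}\la v\ra^\gamma\la u\ra^{-\gamma}$. Applying $\nabla_v$ or
$\nabla_u$, or multiplying by $u$, costs a factor $t^{-1/2}$. Hence, for $0<t\le1$ and
$\gamma=2,3$,
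\begin{equation}\label{S}
|\cS(t)\phi(x)|_\gamma+\sqrt t\,|\nabla_v\cS(t)\phi(x)|_\gamma
+\sqrt t\,|\cS(t)(\nabla_v-\tfrac v2)\phi(x)|_\gamma\le C\sup_ye^{-|x-y|}|\phi(y)|_\gamma .
\end{equation}
For a small fixed $\epsilon_0>0$, put
$\phi^\sharp(x)=\sup_ye^{-\epsilon_0|x-y|}|\phi(y)|_3$. If $\phi$ does not depend on
$v$, we use $|\phi(y)|$ in place of $|\phi(y)|_3$. Note that
$\Theta_\ell^\sharp\le C\Theta_\ell$. The next lemma recovers $f$ from its density.

\begin{lem}\label{recover}
Let $f$ be a bounded solution of
$\dt f+v\cdot\nabla_xf-Lf=h_0+(\nabla_v-\frac v2)\cdot h$, and let
$n=\int f\sqrt Mdv$. Then
\[
|f(t,x)|_3^3\le Ce^{-9t/4}f_0^\sharp(x)^3
+C\int_0^te^{-9(t-s)/4}\big(n^\sharp+h_0^\sharp+h^\sharp\big)^3(s,x)\,ds .
\]
\end{lem}

\begin{proof}
We have $-(Lf,f)=\|(\nabla_v+\frac v2)f\|^2\ge\|f\|^2-n^2$ and
$\|vf\|^2\le-4(Lf,f)+6\|f\|^2$. Fix $x$ and let $w(y)=e^{-3\epsilon_0|x-y|}$. The
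transport term in the weighted energy identity is at most
$3\epsilon_0\int w\|vf\|\|f\|dy$. So, for $\epsilon_0$ small,
\[
\Dt\int w\|f\|^2dy+\frac85\int w\|f\|^2dy\le C\big(n^\sharp+h_0^\sharp+h^\sharp\big)^2(t,x).
\]
The kernel of $\cS(1)$ is at most $Ce^{-c(|x-y|^2+|v|^2+|u|^2)}$. Therefore
$|\cS(1)\phi(x)|_3^2\le C\int w\|\phi\|^2dy$. Apply Duhamel's formula on
$[(t-1)_+,t]$ and use \eqref{S}. H\"older's inequality in time gives the claim,
because $4/5>3/4$ and $s^{-1/2}\in L^{3/2}(0,1)$.
\end{proof}

\begin{lem}\label{local}
Assume \eqref{data}. There is a unique solution on a maximal interval $[0,T_*)$. With
$\varepsilon(t)=\|E(t)\|_2+\|E(t)\|_\infty$ and $C=C(N)$, it satisfies
\begin{equation}\label{cond}
X(t)\le CA\exp\Big(-\frac9{20}t+C\int_0^t\varepsilon^3ds\Big).
\end{equation}
If $T_*<\infty$, then $\varepsilon$ is unbounded. Moreover, with $C'$ depending on
$\sup_{[0,t]}\|E\|_\infty$,
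\begin{equation}\label{dv}
\min\{\sqrt t,1\}|\nabla_vf(t,x)|_2\le C'\sup_{(t-1)_+\le s\le t}(f^\sharp+E^\sharp)(s,x).
\end{equation}
\end{lem}

\begin{proof}
Consider the Duhamel form of \eqref{feq}, together with $E=\cN*n$, where $n$ is
given by \eqref{nrep}. By \eqref{volt}, this system for $(f,E)$ is equivalent to
\eqref{vpfp}--\eqref{poisson}. Since $|Eg|\le X^2\la x\ra^{-4}\sqrt M$, estimates
\eqref{S}, \eqref{L1} and Lemma \ref{field} show that it is a contraction for the
norm $\sup X$ on a short time interval. The system is of Volterra type, so the same
argument continues the solution as long as $X$ stays bounded.

To prove \eqref{cond}, write \eqref{nrep} as $n=\cG_0g_0-\nabla\cdot J$. Then
\[
E=\cN*\cG_0g_0-\cN_0*\nabla\cdot J-\nabla\cN_1*J .
\]
We use $|Eg|\le|E|X\la x\ra^{-2}\sqrt M$ and \eqref{L1}. For the last term we also need
\[
\la x\ra^2\int\la x-y\ra^{-3}\la y\ra^{-2}|E(y)|\,dy
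\le C\int\big(\la x-y\ra^{-3}+\la y\ra^{-3}\big)|E(y)|\,dy\le C\|E\|_2 .
\]
With \eqref{Gconv} and Lemma \ref{field} for the linear part, this gives
\[
\sup_x\,\la x\ra^2(|n|+|E|)\le CAe^{-t/2}+C\int_0^t\varpi(t-s)\varepsilon(s)X(s)\,ds .
\]
Take cubes, use H\"older's inequality, and apply Lemma \ref{recover} with
$h=-E(\sqrt M+f)$. We get
\[
X(t)^3\le CA^3e^{-27t/20}+C\int_0^te^{-27(t-s)/20}\varepsilon^3X^3\,ds .
\]
Gronwall's inequality yields \eqref{cond}, and hence the continuation criterion.

Finally, write the right side of \eqref{feq} as
$E\cdot v\sqrt M+\frac12E\cdot vf-E\cdot\nabla_vf$. For fixed $E$, we solve this
linear equation on $[(t-1)_+,t]$ by iteration, using \eqref{S} with $\gamma=2$. The
result equals $f$ by uniqueness, and the singular Gronwall inequality gives
\eqref{dv}.
\end{proof}

\subsection{Free energy and the excess}

In Sections 4.2--4.4 we assume $F_0\ge0$, and $C$ depends only on $A$ and $N$ unless
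otherwise stated. The maximum principle gives $0\le F\le Ce^{3t}$. Both $E$ and
$\nabla_vF$ are locally bounded for $t>0$. So mollification justifies the chain rule
\begin{equation}\label{chain}
\cL_E\beta(u)=\beta'(u)\cL_Eu-\beta''(u)|\nabla_vu|^2+3\big(u\beta'(u)-\beta(u)\big)
\end{equation}
and its variants used below. With $h=F/M$, let
\[
\cH=\iint M(h\log h-h+1)\,dxdv+\frac12\|E\|_2^2,\qquad
D=\iint M\frac{|\nabla_vh|^2}h\,dxdv .
\]
The first integrand is at most $f^2$, so $\cH$ is finite and $\cH(0)\le C$. Let
$m=\int vF\,dv$, and let $\Pi=\nabla\Delta^{-1}\nabla\cdot$. Then $\dt E=-\Pi m$. The
work $\int E\cdot m\,dx$ cancels between the two parts of $\cH$, and we obtain the
usual inequality
\begin{equation}\label{Hthm}
\cH(t)+\int_s^tD\le\cH(s),\qquad s\le t .
\end{equation}

Fix $W(v)=c_0\la v\ra^{-20}$, with $c_0$ so large that $W\ge3Me^{|v|^2/4}$. For
$K\in[1,2]$ define the \emph{excess} $U_K=(F-KW)_+$, and set
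\begin{gather*}
\rho_K=\int U_K\,dv,\qquad\Psi_K=(-\Delta)^{-1}\rho_K\ge0,\qquad E_K=-\nabla\Psi_K=\cN*\rho_K,\\
b_K=\iint\la v\ra^2U_K\,dxdv+\|E_K\|_2^2,\qquad\Omega_K=\iint W\one_{U_K>0}\,dxdv .
\end{gather*}
The quantities $b_K$, $\Omega_K$ and $\|E_K\|_2^2=\int\Psi_K\rho_K$ are nonincreasing in
$K$. Since $X$ is locally bounded, $U_K$ has compact support in $(x,v)$, locally
uniformly in $t$.

\begin{lem}\label{excess}
For $K\in[1,2]$ the following hold.

(1) We have $|g|\le U_K+C\sqrt W|\sqrt F-\sqrt M|$ and $\|\sqrt F-\sqrt M\|_2^2\le\cH$.
Moreover,
\[
b_K+\Omega_K+\iint_{F>W}F+\|n-\rho_K\|_2^2\le C\cH,\qquad
\|n-\rho_K\|_\infty+\|E-E_K\|_\infty\le C .
\]

(2) We have $\cL_EU_K=S-\fm$, where $\fm\ge0$ is a measure, $S\ge0$, and
\[
\iint\big(\la v\ra^7S+S^{4/3}+\Psi_KS\big)dxdv\le C(\Omega_K+\|E_K\|_2^2).
\]

(3) In the sense of distributions in $t$,
\begin{equation}\label{energy}
\Dt b_K+\frac{19}{10}b_K+\iint\la v\ra^2\fm\le C\big(\|U_K\|_1+\Omega_K+\|E_K\|_2^2\big).
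\end{equation}
\end{lem}

\begin{proof}
(1) On $\{F>W\}$ we have $\log h-1\ge c\la v\ra^2$. So
$\iint_{F>W}\la v\ra^2F\le C\cH$. Next,
\[
|g-U_K|=|\min\{F,KW\}-M|\le C\min\big\{W,\sqrt W|\sqrt F-\sqrt M|\big\},
\]
and $(\sqrt h-1)^2\le h\log h-h+1$. This bounds $n-\rho_K$ in $L^2$ and in $L^\infty$.
It also bounds $E-E_K$, since $\cN\in L^1+L^2$. Splitting frequencies at $|\xi|=1$,
we get
\[
\|E_K\|_2^2\le C\big(\|\rho_K\|_1^2+\|E\|_2^2+\|n-\rho_K\|_2^2\big)\le C\cH .
\]

(2) We have $\nabla_v\cdot(\nabla_vW+vW)=(-17+O(\la v\ra^{-2}))W$ and
$|\nabla_vW|\le20W/\la v\ra$. As $E-E_K$ is bounded, there is a constant $R_0$ such that
\[
\cL_E(F-KW)\le C(\one_{|v|\le R_0}+|E_K|)W .
\]
Letting $\beta(u)\to u_+$ in \eqref{chain} gives the equation, with
$S=C(\one_{|v|\le R_0}+|E_K|)W\one_{U_K>0}$.

Put $\omega=\int W\one_{U_K>0}\,dv$. Then $\omega\le C$, $\int\omega\,dx=\Omega_K\le C$,
and $\int\la v\ra^7W\one_{U_K>0}\,dv\le C\sqrt\omega$. Hence
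\[
\int(\la v\ra^7S+S^{4/3})\,dv\le C\big(\omega+|E_K|\sqrt\omega+|E_K|^{4/3}\omega\big)
\le C(\omega+|E_K|^2).
\]
Since $\|\Psi_K\|_6\le C\|E_K\|_2$, we also have
\[
\iint\Psi_KS\le C\|E_K\|_2\big(\|\omega\|_{6/5}+\|E_K\|_2\|\omega\|_3\big)
\le C(\Omega_K+\|E_K\|_2^2).
\]

(3) Test the equation with $\la v\ra^2+2\Psi_K$, after mollifying in $x$. Let
$j=\int vU_K\,dv$. The work $2\int j\cdot E_K$ of the self-field cancels, and
$\Psi_K\fm\ge0$. Thus
\[
\Dt b_K+\iint\la v\ra^2\fm\le\iint(6-2|v|^2)U_K+2\int j\cdot(E-E_K)
+\iint(\la v\ra^2+2\Psi_K)S .
\]
Now use (1), (2) and Young's inequality.
\end{proof}

\subsection{Global existence}

The following is a version of the argument of \cite{LP,Bo} with constants
independent of time.

\begin{lem}\label{moments}
Let $T\le T_*$, and suppose that $\sup_{t<T}\|U_2\|_p\le C_p$ for every $p<\infty$. Then
\[
\sup_{t<T}\big(\|\rho_2\|_{13/4}+\|E\|_\infty\big)\le C,
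\]
where $C$ depends only on $A$, $N$ and the constants $C_p$.
\end{lem}

\begin{proof}
Write $U=U_2$ and $M_k=\iint\la v\ra^kU$. Let $a\ge1$, $l\ge0$ and
$1\le r<\frac{k+3}{l+3}$, and choose $k'$ with $(l+3)r-3<k'<k$. Applying H\"older's
inequality first in $v$ and then in $(x,v)$, we get
\begin{equation}\label{interp}
\int\Big(\int\la v\ra^lU^a\,dv\Big)^rdx\le C\iint\la v\ra^{k'}U^{ar}\le CM_k^{k'/k}.
\end{equation}
The same holds for $U(x-\theta v,v)$ in place of $U$.

\emph{Step 1. If $E$ is bounded in $L^p+L^\infty$, $2\le k\le7$ and $k+3<p$, then $M_k$
is bounded.} By Lemma \ref{excess},
\[
\Dt M_k+kM_k\le C+C\iint(1+|E|)\la v\ra^{k-1}U .
\]
Apply \eqref{interp} with $a=1$, $l=k-1$, and $r=1$ or $r=p/(p-1)$. The right side is
then at most $C+CM_k^\gamma$ for some $\gamma<1$.

\emph{Step 2. If $M_k$ is bounded, $k\ge2$, $5\le p<\infty$ and
$\frac1p>\frac3{2(k+3)}-\frac19$, then $E$ is bounded in $L^p+L^\infty$.} Let
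$t_0=(t-1)_+$. Duhamel's formula for $\cL_0g=-\nabla_v\cdot(EF)$ gives
\[
E(t)=\cN*\cR(t-t_0)g(t_0)-\Pi\int_0^{t-t_0}\theta(s)\,\Gamma_{\sigma(s)}*J_s\,ds,
\]
where $J_s(x)=\int(EF)(t-s,x-\theta(s)v,v)\,dv$. The first term is bounded in
$L^\infty$. For $t\le1$ this follows from \eqref{data}. For $t>1$, Lemma
\ref{excess}(1) bounds $\int g(t_0,x-\theta v,v)\,dv$ in $L^1+L^2$, and so
$\cR(1)g(t_0)$ is bounded in $L^2\cap L^\infty$.

Since $F\le2W+U$, the Cauchy--Schwarz inequality in $v$ gives
\[
|J_s|\le2\int|E|(x-\theta v)W\,dv+\theta^{-3/2}\|E\|_2\Big(\int U^2(x-\theta v,v)\,dv\Big)^{1/2}.
\]
The first term is $O(s^{-3/2})$ in $L^p$. By \eqref{interp}, the second is
$O(s^{-3/2})$ in $L^{p_0}$ whenever $2\le p_0<\frac23(k+3)$. Choose such a $p_0\le p$
with $\frac1{p_0}-\frac1p<\frac19$. Then
\[
\|\theta\,\Gamma_\sigma*J_s\|_p\le Cs^{-\frac12-\frac92(\frac1{p_0}-\frac1p)},
\]
which is integrable on $(0,1)$. Finally, $\Pi$ is bounded on $L^p$.

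\emph{Step 3.} We know that $M_2\le C$. For $k\ge2$ we have
$\frac3{2(k+3)}-\frac19\le\frac1{k+3}-\frac1{90}$. So Steps 1 and 2 allow us to lower
$\frac1{k+3}$ by $\frac1{100}$. After ten rounds we reach $k=7$. Then \eqref{interp}
bounds $\rho_2$ in $L^1\cap L^{13/4}$. Hence $E_2$ is bounded, and so is $E$.
\end{proof}

If $T_*<\infty$, the hypothesis of Lemma \ref{moments} holds with $T=T_*$, because
$F\le Ce^{3t}$ and $\|U_2\|_1\le C$. This contradicts Lemma \ref{local}. Hence
$T_*=\infty$.

\subsection{Relaxation of large solutions}

We use the following case of Serre's inequality \cite[Theorem 2.3]{S1}. \emph{Let
$\mathbb A$ be a bounded, compactly supported field of positive semidefinite symmetric
$4\times4$ matrices on $\R^4$. If its row-wise divergence is a finite measure, then}
\begin{equation}\label{serre}
\int_{\R^4}(\det\mathbb A)^{1/3}\le C\,\|\operatorname{Div}\mathbb A\|_{\mathcal M}^{4/3}.
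\end{equation}
The use of a positive Coulomb stress tensor in this inequality is taken from
\cite{S2}.

\begin{lem}\label{gain}
Let $K\in[1,2]$, $t\ge2$ and $\beta=\sup_{[t-1,t+2]}(b_K+\Omega_K)$. Then
\begin{equation}\label{gain1}
\int_t^{t+1}\big(\|U_K\|_{4/3}^{4/3}+\|\rho_K\|_{4/3}^{4/3}\big)ds\le C\beta^{31/30}.
\end{equation}
If $K'=K+\delta\le2$ with $\delta>0$, then
\begin{equation}\label{gain2}
\int_t^{t+1}\big(\|U_{K'}\|_1+\Omega_{K'}+\|E_{K'}\|_2^2\big)ds\le C\delta^{-2}\beta^{151/150}.
\end{equation}
\end{lem}

\begin{proof}
Recall that $\beta\le C$. We may assume $\beta>0$. Write $U=U_K$ and $\varrho=\rho_K$.
Fix a smooth cutoff $0\le\chi\le1$, supported in $(t-1,t+2)$ and equal to $1$ on
$[t,t+1]$.

\emph{Step 1. Compensated integrability.} Define the positive semidefinite tensor
\[
\mathbb T(x)=\frac12\int_{\R^3}\int_0^1\frac{z\otimes z}{4\pi|z|^3}\,
\varrho(x+\tau z)\,\varrho(x-(1-\tau)z)\,d\tau dz .
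\]
It is bounded and compactly supported. For a test field $\zeta$,
\[
\int\mathbb T:\nabla\zeta=\frac12\iint\varrho(y)\varrho(y')\,\cN(y-y')\cdot(\zeta(y)-\zeta(y'))\,dydy'
=\int\varrho E_K\cdot\zeta .
\]
Thus $\operatorname{Div}\mathbb T=-\varrho E_K$. Let
$\mathbb A_0=\int U\,(1,v)\otimes(1,v)\,dv$ and $j=\int vU\,dv$, and put
$\mathbb A=\chi\,(\mathbb A_0+\operatorname{diag}(0,\mathbb T))$. Then
\[
\operatorname{Div}_{t,x}\mathbb A=\chi'(\varrho,j)+\chi\big(0,\ \varrho(E-E_K)-j\big)
+\chi\int(1,v)(S-\fm)\,dv .
\]
By Lemma \ref{excess}, including \eqref{energy} for $\fm$, this measure has total
variation at most $C\beta$. Set $Z=(\det\mathbb A_0)^{1/3}$. Since
$\mathbb A\ge\chi\mathbb A_0$, inequality \eqref{serre} gives
\begin{equation}\label{CI}
\iint\chi^{4/3}Z\,dxds\le C\beta^{4/3}.
\end{equation}

\emph{Step 2. Inequalities in $v$.} At fixed $(s,x)$, let $Y=\int U^{4/3}dv$ and
$I=\int|\nabla_vU^{2/3}|^2dv$. Let $\vartheta$ be the covariance matrix of $U/\varrho$,
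so that $Z=\varrho^{4/3}(\det\vartheta)^{1/3}$. By Chebyshev's inequality, half of the
mass of $U$ lies in an ellipsoid of volume $C(\det\vartheta)^{1/2}$. H\"older's
inequality then gives $\varrho^{4/3}\le CY(\det\vartheta)^{1/6}$, that is,
\begin{equation}\label{v1}
\varrho^{4/3}\le CY^{2/3}Z^{1/3}.
\end{equation}
Interpolation between $L^1_v$ and $L^4_v$, and Sobolev's inequality for $U^{2/3}$, give
$Y\le C(\varrho^{4/3})^{2/3}I^{1/3}$. Combining this with \eqref{v1}, we get
\begin{equation}\label{v2}
Y\le CZ^{2/5}I^{3/5}.
\end{equation}

\emph{Step 3. The $L^{4/3}$ estimate.} Apply \eqref{chain} to $u=F-KW$ and the function
$u_+^{4/3}$. This gives
\[
\frac d{ds}\int Y\,dx+\int I\,dx\le\int Y\,dx+\frac43\iint U^{1/3}S .
\]
Let $\Lambda\ge1$. We have $U^{1/3}S\le\Lambda U^{4/3}+\Lambda^{-1/3}S^{4/3}$. Hence, by
Lemma \ref{excess}(2),
\[
\frac d{ds}\int\chi^4Y+\int\chi^4I\le C\Lambda\int\chi^3Y+C\Lambda^{-1/3}\beta .
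\]
By \eqref{v2}, $C\Lambda\chi^3Y\le\chi^4I+C'\Lambda^{5/2}\chi^{3/2}Z$. So \eqref{CI}
yields
\[
\sup_{[t,t+1]}\int Y\,dx\le C\big(\Lambda^{5/2}\beta^{4/3}+\Lambda^{-1/3}\beta\big).
\]
The choice $\Lambda=1+\beta^{-1/10}$ bounds this by $C\beta^{31/30}$. With \eqref{v1}
and \eqref{CI}, we obtain \eqref{gain1}.

\emph{Step 4. Raising the level.} By the Hardy--Littlewood--Sobolev inequality,
\[
\|E_{K'}\|_2^2\le\|E_K\|_2^2\le C\|\varrho\|_{6/5}^2
\le C\|\varrho\|_1^{2/3}\|\varrho\|_{4/3}^{4/3}\le C\|\varrho\|_{4/3}^{4/3}.
\]
On $\{U_{K'}>0\}$ we have $U>\delta W$. Splitting the integral at $|v|=R\ge1$, we get
\[
\|U_{K'}\|_1+\Omega_{K'}\le\frac C\delta\iint_{U>\delta W}U
\le\frac C\delta\Big(R^{-2}\beta+\delta^{-1/3}R^{20/3}\|U\|_{4/3}^{4/3}\Big).
\]
Take $R=1+\beta^{-1/300}$ and use \eqref{gain1} to get \eqref{gain2}.
\end{proof}

To start the iteration, we need the free energy to become small.

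\begin{lem}\label{Hzero}
$\cH(t)\to0$ as $t\to\infty$, at a rate depending only on $A$ and $N$.
\end{lem}

\begin{proof}
Let $t\ge2$ and $d=\int_t^{t+1}D$. By \eqref{Hthm} and the pigeonhole principle, it
suffices to show that $\cH(t+1)\to0$ as $d\to0$, uniformly. In this proof, norms are
taken over $(t,t+1)\times\R^3_x$ unless the variable is indicated. The symbol $o(1)$
refers to $d\to0$ with all other parameters fixed. By Lemmas \ref{excess} and
\ref{gain},
\begin{equation}\label{nbd}
\|n-\rho_1\|_2+\|\rho_1\|_{4/3}\le C .
\end{equation}

\emph{Step 1. Macroscopic equations.} Let $\psi(h)=\frac{h-1}{h+1}$ and
$a(h)=h\psi'(h)=\frac{2h}{(1+h)^2}$. Put $u=\psi(h)$ and $z=\psi(\rho)$. Then $|z|\le1$,
$\|z\|_2\le C$, and
\[
\dt u+v\cdot\nabla_xu-a(h)E\cdot v=-E\cdot\nabla_vu+M^{-1}\nabla_v\cdot(M\nabla_vu)
-\psi''(h)|\nabla_vh|^2 .
\]
Both $\psi$ and $a$ are Lipschitz functions of $\sqrt h$, and $|\psi''|\le C/h$. The
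Gaussian logarithmic Sobolev inequality gives
\begin{equation}\label{lsi}
\iint M(\sqrt h-\sqrt\rho)^2dxdv\le\iint F\log\frac F{\rho M}\,dxdv\le\frac D2 .
\end{equation}
Thus $u-z$, $a(h)-a(\rho)$ and $\nabla_vu$ are $O(\sqrt d)$ in $L^2(M\,dvdxds)$, and the
last term of the equation is $O(d)$ in $L^1(M\,dvdxds)$. Also $\|E\|_2\le C$. Integrate
against $\varphi(v)M$, for one even and three odd functions $\varphi\in C_c^\infty$.
We obtain
\begin{equation}\label{macro}
\big(\dt z,\ \nabla_xz-a(\rho)E\big)=\operatorname{Div}_{t,x}R_1+R_2,\qquad
\|R_1\|_2+\|R_2\|_{L^1+L^2}=o(1).
\end{equation}

\emph{Step 2. Compactness.} Let $0\le\chi\le1$ be a translate of a fixed nonzero time
cutoff, supported in $(t,t+1)$. A superscript $\epsilon$ denotes convolution in $x$
with an even mollifier at scale $\epsilon<1$. Insert \eqref{macro} in the identity
\[
\chi z=(1-\Delta_{t,x})^{-1}\big(\chi z-\operatorname{div}_{t,x}\nabla_{t,x}(\chi z)\big).
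\]
The operators $(1-\Delta)^{-1}\nabla$ and $(1-\Delta)^{-1}\nabla^2$ are bounded on $L^2$,
and the first is also bounded on $L^1$. So $\chi z$ is the sum of a function bounded in
$H^1(\R^4)$ and a function that is $o(1)$ in $L^1+L^2$. Since $|z|\le1$, it follows that
\begin{equation}\label{zc}
\|\chi(z-z^\epsilon)\|_2^2+\|\chi(z-z^\epsilon)\|_4^4\le C\epsilon+o(1).
\end{equation}
The embedding $L^{4/3}_x\subset\dot H^{-3/4}_x$ gives
$\|E-E^\epsilon\|_{L^2_x}\le C\epsilon^{1/4}(1+\|\rho_1\|_{L_x^{4/3}})$. As
$\|E\|_{L^2_x}\le C$, we get from \eqref{nbd}
\begin{equation}\label{Ec}
\int_t^{t+1}\big(\|E-E^\epsilon\|_{L^2_x}+\|E-E^\epsilon\|^2_{L^2_x}\big)ds\le C\epsilon^{1/4}.
\end{equation}

\emph{Step 3. Testing with the field.} Fix $\epsilon$. Then $E^\epsilon$ is bounded in
$L^2\cap L^\infty$, and $\nabla_xE^\epsilon$ is bounded in $L^2$. So is
$\dt E^\epsilon=-\Pi m^\epsilon$, because $m$ is bounded in $L^1_x+L^2_x$ by Lemma
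\ref{excess}(1). Test the spatial part of \eqref{macro} with $\chi^2E^\epsilon$, and use
$\nabla\cdot E=n$. We find
\[
\iint\chi^2\big(z^\epsilon n+a(\rho)E\cdot E^\epsilon\big)dxds=o(1).
\]
By \eqref{nbd}, \eqref{zc} and \eqref{Ec}, removing the mollifiers costs
$C\epsilon^{1/4}+o(1)$. Since $\epsilon$ is arbitrary and $zn=n^2/(1+\rho)$,
\begin{equation}\label{liou}
\iint\chi^2\Big(\frac{n^2}{1+\rho}+a(\rho)|E|^2\Big)dxds=o(1).
\end{equation}

\emph{Step 4. Conclusion.} For large $\lambda$ we have
\[
\rho\log\rho-\rho+1\le C_\lambda\frac{n^2}{1+\rho}+C\lambda^{-1/4}\rho_1^{4/3},
\]
as one sees by separating the cases $\rho\le\lambda$ and $\rho>\lambda$. Hence
$\iint\chi^2(\rho\log\rho-\rho+1)=o(1)$.

On $\{|n|\le1/2\}$, \eqref{liou} controls $|E|^2$. The set $\{|n|>1/2\}$ has
$\chi^2$-weighted measure $o(1)$. There we use $E=E^\epsilon+(E-E^\epsilon)$, the bound
for $E^\epsilon$ in $L^\infty$, and \eqref{Ec}. Thus $\iint\chi^2|E|^2=o(1)$. Finally,
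\[
\cH=\iint F\log\frac F{\rho M}+\int(\rho\log\rho-\rho+1)+\frac12\int|E|^2 .
\]
With \eqref{lsi}, this gives $\int\chi^2\cH\,ds=o(1)$. We conclude by the monotonicity
of $\cH$.
\end{proof}

\begin{lem}\label{fast}
For all $t\ge0$ we have $b_2(t)\le Ce^{-9t/5}$ and $\|E_2(t)\|_{24/7}\le C$.
\end{lem}

\begin{proof}
Let $\delta_j=(j+3)^{-2}$, $K_0=1$ and $K_{j+1}=K_j+2\delta_j$, so that $K_j<2$. For
$t_0\ge1$, put
\[
t_j=t_0+31j,\qquad B_j=\sup_{t\ge t_j}b_{K_j}(t).
\]
For $K=K_j+\delta_j$ we have $\Omega_K\le\delta_j^{-1}\|U_{K_j}\|_1$. So
$b_K+\Omega_K\le C\delta_j^{-1}B_j$ for $t\ge t_j$. Apply \eqref{gain2} with this $K$ and
$K'=K_{j+1}$. On every unit interval in $[t_j+1,\infty)$, the right side of
\eqref{energy} at level $K_{j+1}$ has integral at most $C\delta_j^{-4}B_j^{151/150}$.
Integrating \eqref{energy} from $t_j+1$, we obtain
\[
B_{j+1}\le e^{-57}B_j+C(j+3)^8B_j^{151/150}.
\]
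By Lemmas \ref{excess} and \ref{Hzero}, we can choose $t_0=t_0(A,N)$ so large that
\[
C(j+3)^8\big[B_0(2e^{-57})^j\big]^{1/150}\le e^{-57}\qquad\text{for all }j\ge0 .
\]
By induction, $B_j\le B_0(2e^{-57})^j\le B_0e^{-\frac95\cdot31j}$. Since
$b_2\le b_{K_j}$ and $b_2\le C$, the first bound follows.

The standard inequality $\rho_2^{5/3}\le C\|U_2\|_\infty^{2/3}\int|v|^2U_2\,dv$ gives
$\int\rho_2^{5/3}dx\le Ce^{2t}b_2\le Ce^{t/5}$. Therefore
\[
\int\rho_2^{8/5}\le\Big(\int\rho_2\Big)^{1/10}\Big(\int\rho_2^{5/3}\Big)^{9/10}
\le Ce^{-9t/50}e^{9t/50}=C .
\]
The Hardy--Littlewood--Sobolev inequality now gives the second bound.
\end{proof}

\begin{lem}\label{Lp}
For every $p<\infty$ we have $\sup_{t\ge0}\|U_2(t)\|_p\le C(A,N,p)$.
\end{lem}

\begin{proof}
\emph{Step 1. A linear estimate.} Let $V\ge0$ solve $\cL_EV=0$ with
$V(t)\in L^1\cap L^2$. We claim that for every $\epsilon>0$, uniformly in $t\ge0$,
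\begin{equation}\label{nash}
\|V(t+1)\|_2\le\epsilon\|V(t)\|_2+C_\epsilon\|V(t)\|_1 .
\end{equation}
Let $(\xi,\eta)$ be the variables dual to $(x,v)$. Then
\[
\dt\hat V+(\eta-\xi)\cdot\nabla_\eta\hat V+|\eta|^2\hat V=-\widehat{E\cdot\nabla_vV}.
\]
For $R\ge4$ and $\Lambda\ge6R^3$, define the multiplier
\[
a(\xi,\eta)=\one_{|\xi|>\Lambda}\,\frac{R^3}{|\xi|}\arctan\frac{\xi\cdot\eta}{R|\xi|}.
\]
It satisfies $|a|+|\eta\cdot\nabla_\eta a|\le\frac12$ and $\xi\cdot\nabla_\eta a\ge0$.
Moreover $\xi\cdot\nabla_\eta a\ge R^2/2$ when $|\xi|>\Lambda$ and $|\eta|\le R$.

The quantity $Y=\iint(1+a)|\hat V|^2$ lies between $\frac12\|V\|_2^2$ and
$\frac32\|V\|_2^2$. Since $(V,E\cdot\nabla_vV)=0$,
\[
Y'=\iint\big[(3-2|\eta|^2)(1+a)+(\eta-\xi)\cdot\nabla_\eta a\big]|\hat V|^2
-2\re\big(a(D)V,\,E\cdot\nabla_vV\big).
\]
By Lemma \ref{fast} and the embedding $\dot H^{7/8}_x\subset L^{24/5}_x$,
\[
\|E\,a(D)V\|_2\le\|E-E_2\|_\infty\|a(D)V\|_2+\|E_2\|_{24/7}\|a(D)V\|_{L^2_vL^{24/5}_x}
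\le CR^3\Lambda^{-1/8}\|V\|_2 .
\]
Fix $\Lambda$ so that this is at most $\frac12\|V\|_2$. The last term in $Y'$ is then at
most $\frac12\|\nabla_vV\|_2^2+\frac12\|V\|_2^2$. Hence
\[
Y'\le-\Big(\frac{R^2}2-6\Big)\|V\|_2^2+\frac{R^2}2\iint_{|\xi|\le\Lambda,\,|\eta|\le R}|\hat V|^2 .
\]
The last term is at most $C_R\|V\|_1^2$, and $\|V\|_1$ is conserved. Taking $R$ large
proves \eqref{nash}.

\emph{Step 2. Level sets.} Let $\lambda\ge\lambda_0:=\sup W+\|F_0\|_\infty$. By Lemma
\ref{excess}(1),
\[
\|(F-\lambda)_+\|_1\le C,\qquad|\{F>\lambda\}|\le C/\lambda .
\]
Take $V(t)=(F(t)-\lambda)_+$. The comparison principle gives
$F(t+1)\le e^3\lambda+V(t+1)$. For $\lambda=\lambda_0$ and $\epsilon=1/2$, \eqref{nash}
yields
\[
\|(F(t+1)-\lambda_0)_+\|_2\le\tfrac12\|(F(t)-\lambda_0)_+\|_2+C .
\]
So $Z(\lambda):=\sup_t\|(F(t)-\lambda)_+\|_2\le C$.

Next, $F\le e^3\lambda$ for $t\le1$, and
$\|(F-\lambda)_+\|_1\le C\lambda^{-1/2}Z(\lambda)$. Thus \eqref{nash} gives
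\[
Z(e^3\lambda)\le\big(\epsilon+CC_\epsilon\lambda^{-1/2}\big)Z(\lambda)\le2\epsilon Z(\lambda),
\qquad\lambda\ge\lambda_\epsilon .
\]
As $\epsilon$ is arbitrary, $Z(\lambda)$ decays faster than every power of $\lambda$. So
does $\sup_t|\{F(t)>\lambda\}|$. Since $\|U_2\|_1\le C$, the lemma follows.
\end{proof}

\subsection{Pointwise estimates}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. Exponential decay.} Let $F_0\ge0$. We have already shown that the solution
is global. By Lemmas \ref{Lp} and \ref{moments}, $\rho_2$ is bounded in $L^{13/4}$ and
$E$ is bounded in $L^\infty$, uniformly in time. Moreover
\[
\|E\|_\infty\le C\big(\|n-\rho_2\|_2+\|n-\rho_2\|_4+\|\rho_2\|_1+\|\rho_2\|_{31/10}\big).
\]
By Lemma \ref{excess}(1) and interpolation, the right side is at most a constant times a
positive power of $\cH$. Lemma \ref{Hzero} shows that $\varepsilon(t)\to0$, at a rate
depending only on $A$ and $N$. So \eqref{cond} gives
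\begin{equation}\label{crude}
X(t)\le Ce^{-2t/5}.
\end{equation}

Now let $A$ be small, with no sign condition. Since $\varepsilon\le CX$, \eqref{cond} shows
that the continuous function $I(t)=\int_0^t\varepsilon^3$ satisfies $I\le CA^3e^{CI}$. Hence
$I\le1$, the solution is global, and \eqref{crude} holds with constant $C_NA$. All the
bounds below are then linear or quadratic in $A$.

By \eqref{crude}, $|Eg|\le Ce^{-3t/4}\la x\ra^{-4}\sqrt M$. So \eqref{nrep} and Lemma
\ref{conv} give
\begin{equation}\label{nl}
|n|\le Ce^{-t/2}(1+t)^{-3/2}\Theta_\ell
\end{equation}
with $\ell=\min\{N,4\}$. The nonlinear term in \eqref{nrep} has integral zero in $x$. At
$k=0$, the Laplace transform of $\hat\cG_0$ is
$1/\cD(\lambda,0)=(\lambda+1)/(\lambda^2+\lambda+1)$. Therefore
\begin{equation}\label{charge}
q(t):=\int n\,dx=q_0\,e^{-t/2}\Big(\cos\frac{\sqrt3t}2+\frac1{\sqrt3}\sin\frac{\sqrt3t}2\Big).
\end{equation}

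\emph{Step 2. The far field.} Assume \eqref{nl} for some $\ell\in(3,N]$. In Steps 2 and 3,
let $\nu=1$ if $q_0=0$ and $\ell>4$, and $\nu=0$ otherwise. Write $\phi=\cO(r)$ if
\[
|\phi|\le Ce^{-t/2}(1+t)^{-1}\Theta_{\min\{r,\ell\}},
\]
using $|\cdot|_3$ for functions of $v$. Lemma \ref{recover} shows that if $h_0$ and $h$
are $\cO(r)$, then so is the solution.

Put $E_{\rm loc}=\cN_0*n$ and $E_{\rm far}=\cN_1*n$. By Lemma \ref{field},
\[
E_{\rm loc},\ \nabla\cdot E_{\rm far}=\cO(\ell),\qquad\nabla^iE_{\rm far}=\cO(2+\nu+i).
\]
Hence $E=\cO(2+\nu)$. As $|f|_3\le C$, Lemma \ref{recover} gives $f=\cO(2+\nu)$. With
\eqref{dv}, this is \eqref{m2} for the present $\nu$.

Define a vector field $\bar m$ and a matrix field $\Xi$ by
\[
\dt\bar m+\bar m=E_{\rm far},\qquad\dt\Xi+2\Xi=-\nabla\bar m,\qquad\bar m(0)=0,\quad\Xi(0)=0 .
\]
Then $\nabla^i\bar m=\cO(2+\nu+i)$, $\nabla\cdot\bar m=\cO(\ell)$ and
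$\nabla^i\Xi=\cO(3+\nu+i)$. Set
\[
g_{\rm app}=\big[\bar m\cdot v+\Xi:(v\otimes v-I)\big]M=-\nabla_v\cdot\big[(\bar m+\Xi v)M\big].
\]
The remainder $g_{\rm rem}=g-g_{\rm app}$ has initial value $g_0$ and density $n$. It solves
\[
\cL_0g_{\rm rem}=\big[E_{\rm loc}\cdot v-\nabla\cdot\bar m-(v\cdot\nabla\Xi):(v\otimes v-I)\big]M
-\nabla_v\cdot(Eg).
\]
Since $Ef=\cO(4+2\nu)$, Lemma \ref{recover} gives
\begin{equation}\label{rem}
M^{-1/2}g_{\rm rem}=\cO(4+\nu).
\end{equation}
As $P_3(\bar m\cdot v\sqrt M)=0$, we get $P_3f=\cO(3+\nu)$. This is \eqref{m3} for the
present $\nu$.

\emph{Step 3. Improving $\ell$.} Let $\ell'=\min\{6+2\nu,\ \ell+2+\nu\}$, and write
\[
Eg=E_{\rm far}\,g_{\rm app}+\big(E_{\rm loc}\,g+E_{\rm far}\,g_{\rm rem}\big).
\]
The bracket is at most $Ce^{-3t/4}\la x\ra^{-\ell'}\sqrt M$. The first term is a
$v$-divergence. By \eqref{swap}, its contribution to \eqref{nrep} is
\[
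\int_0^t\cG_2(t-s)\,\nabla_x^2:\big[E_{\rm far}\otimes(\bar m+\Xi v)M\big](s)\,ds .
\]
By the Leibniz rule and Step 2, the function to which $\cG_2$ is applied is also at most
$Ce^{-3s/4}\la x\ra^{-\ell'}\sqrt M$. Lemma \ref{conv} now gives \eqref{nl} with $\ell$
replaced by $\min\{N,\ell'\}$.

Starting from $\ell=\min\{N,4\}$, one application gives $\ell=\min\{N,6\}$. If $q_0=0$ and
$N>4$, then $\ell>4$ and $\nu=1$, and a second application gives $\ell=\min\{N,8\}$. This
proves \eqref{m1}. Step 2 with the final value of $\ell$ gives \eqref{m2} and \eqref{m3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) By \eqref{charge}, $|q(t_k)|=|q_0|e^{-t_k/2}$. By \eqref{m1}, for $R$ large,
\[
\int_{|x|>R\sqrt{1+t}}|n|\,dx\le\tfrac12|q_0|e^{-t/2}.
\]
So at time $t_k$, every ball $\{|x|<r\}$ with $r\ge R\sqrt{1+t_k}$ carries a charge of
modulus at least $\frac12|q_0|e^{-t_k/2}$. Taking $r=R\sqrt{1+t_k}$ gives the bound for $n$.
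Gauss's law gives the bound for $E$.

(2) Let $\Sigma=\int(v\otimes v-I)g\,dv$, and let $T$ be the tensor of third Hermite moments
of $g$. The moment equations are
\begin{gather*}
\dt n+\nabla\cdot m=0,\qquad\dt m+m+\nabla n+\nabla\cdot\Sigma=E+nE,\\
\dt\Sigma+2\Sigma+\nabla m+(\nabla m)^{\top}+\nabla\cdot T=E\otimes m+m\otimes E .
\end{gather*}
Eliminating $\Sigma$, we find
\begin{equation}\label{six}
(\dt+2)\big[\dt^2n+\dt n+n-\Delta n+\nabla\cdot(nE)\big]-2\Delta\dt n
=2\nabla^2:(E\otimes m)-\nabla^3:T .
\end{equation}
Since $N\ge4$, \eqref{rem} shows that $T$ and $m-\bar m$ are $O(|x|^{-4})$. By \eqref{m1},
for $x\ne0$ and $R\to\infty$,
\[
R^2E(t,Rx)\to q(t)\cN(x),\qquad R^2m(t,Rx)\to\bar q(t)\cN(x),\qquad
\bar q(t)=\int_0^te^{s-t}q(s)\,ds .
\]
The convergence is locally bounded, by \eqref{m2}.

Suppose that $|x|^6n\to0$ uniformly on an open interval $I$. Evaluate \eqref{six} at
$(t,Rx)$, multiply by $R^6$, and let $R\to\infty$ in the sense of distributions on
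$I\times(\R^3\setminus\{0\})$. The left side and the term with $T$ tend to zero. We are
left with
\[
0=q\bar q\;\nabla^2:(\cN\otimes\cN)=\frac{6\,q\bar q}{(4\pi)^2|x|^6}.
\]
This is impossible, because $q$ and $\bar q$ are analytic and neither vanishes identically.
\end{proof}

\end{document}
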